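\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{{\rm lin}}

\begin{document}

\title[Fluctuations of KPP Fronts in Random Media]
{A Phase Transition for Fluctuations of \\ KPP Fronts in Random Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The position of a KPP front in a one-dimensional random medium is known to obey a central limit theorem when its speed exceeds a certain critical velocity. We treat the remaining cases, for media with a finite range of dependence. The central limit theorem persists at the critical velocity. Below it, the front lags behind its law of large numbers by at least a multiple of $t/\ln^2 t$. For Poissonian obstacles we find this lag explicitly and show that the front fluctuates on the scale $t/\ln^3 t$, with the integral of an extremal process as the limit law. The front of the linearized equation leads it by a distance of the same order.
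\end{abstract}

\maketitle

\section{Introduction and Main Results}

The invasion of a disordered habitat by a population is commonly described by the equation
\begin{equation}\label{1.1}
u_t=u_{xx}+f(x,u,\omega)
\end{equation}
on $\R^+\times\R$. Here $u\in[0,1]$ is the population density, and the habitat is selected by an element $\omega$ of a probability space, which we suppress from now on. We consider reactions of the type introduced in \cite{Fisher,KPP}, whose per capita growth rate is largest at zero density.

\begin{definition}\label{D}
A measurable $f$ is a {\it random KPP reaction} if it is uniformly Lipschitz in $u$, vanishes at $u=0,1$, and satisfies
\begin{equation}\label{1.2}
\max\{f_0(u),\,a(x)u-C_0u^{1+\alpha}\}\le f(x,u)\le a(x)u .
\end{equation}
Here $\alpha,C_0>0$ and $f_0\in C^1([0,1])$ are deterministic, with $f_0(0)=f_0(1)=0$, $f_0'(0)>0$, and $f_0>0$ on $(0,1)$. The process $a$ is stationary and has a finite range of dependence. Finally, there is a constant $\Lambda$ such that $a\le\Lambda$, $\E a(0)<\Lambda$, and $\Prob(a\ge\Lambda-\eps\text{ on }[0,R])>0$ for all $\eps,R>0$.
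\end{definition}

Throughout, $u$ solves \eqref{1.1} with a deterministic non-zero initial datum $0\le u_0\le1$ that vanishes on $(0,\infty)$. We let $w$ solve the linearized equation $w_t=w_{xx}+a(x)w$ (the parabolic Anderson model) with the same datum. For a fixed $\theta\in(0,1)$, their fronts are located at
\[
X(t):=\sup\{x: u(t,x)\ge\theta\},\qquad X_\lin(t):=\sup\{x: w(t,x)\ge\theta\}.
\]

\subsection{Fluctuations in General Media}

For $\gamma\ge\Lambda$, let $\phi_\gamma$ be the positive solution to $\phi''+a\phi=\gamma\phi$ that decays at $+\infty$ and has $\phi_\gamma(0)=1$. Let $m_\gamma:=-\phi_\gamma'/\phi_\gamma$ and $\mu(\gamma):=\E m_\gamma(0)$. We will see that $\mu$ is concave and $C^1$ on $[\Lambda,\infty)$, and we put
\[
\tau:=\max_{\gamma\ge\Lambda}\frac{\mu(\gamma)}\gamma,\qquad v:=\frac1\tau,\qquad
\rho:=\frac{\mu(\Lambda)}\Lambda-\mu'(\Lambda).
\]
The law of large numbers $X(t)/t\to v$ goes back to G\"artner and Freidlin \cite{GF,Fre}.

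The next order is less well understood. Nolen proved central limit theorems for ignition and bistable fronts \cite{Nol2}, and for KPP fronts that are driven at supercritical speeds by slowly decaying data \cite{Nol1}. Localized data were treated by \v Cern\'y and Drewitz \cite{CD} on the lattice and by Drewitz and Schmitz \cite{DS} on the line. They showed that $(X(t)-vt)/\sqrt t$ is asymptotically Gaussian and that $X_\lin(t)-X(t)=O(\ln t)$. Related results are in \cite{CDS,CDO}, and a recent numerical study is \cite{MBB}.

Both \cite{CD} and \cite{DS} need a hypothesis called (VEL), which requires $v$ to exceed the critical velocity $1/\mu'(\Lambda)$. This is equivalent to $\rho<0$, and it can fail \cite{DS}. To our knowledge, it has remained open whether (VEL) is only a limitation of the method, and how the front behaves without it. Our first result shows that $\rho=0$ is the location of a phase transition.

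\begin{theorem}\label{T1}
Let $f$ be a random KPP reaction.

(i) If $\rho\le0$, then $(X(t)-vt)/\sqrt t$ converges in law as $t\to\infty$ to a centered (possibly degenerate) Gaussian.

(ii) If $\rho>0$, then almost surely $X(t)/t\to v$ and
\[
\liminf_{t\to\infty}\,\frac{\ln^2t}{t}\,\big(vt-X(t)\big)>0 .
\]
\end{theorem}

{\it Remarks.}
1. The case $\rho<0$ is essentially that of \cite{DS}. We include it because our proof for $\rho=0$ covers it as well.
\smallskip

2. By (ii), a finite range of dependence does not guarantee any algebraic rate of homogenization for KPP reactions, in contrast with ignition reactions \cite{ZZ}. Slow rates occur for a related reason at the flat spot of an effective Hamiltonian \cite{ACS}.
\smallskip

3. The meaning of $\rho$ is as follows. A wave packet associated with the growth rate $\Lambda$ crosses a unit distance in time $\mu'(\Lambda)$, and its amplitude is multiplied by $e^{-\Lambda\rho}$. When $\rho>0$, the population must make up this loss in rare favorable stretches of the medium. In a finite region, even the best of these have growth rates noticeably below $\Lambda$.

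\subsection{The Limit Law for Poissonian Obstacles}

When $\rho>0$, the fluctuations are governed by extreme values of the medium, so a limit law requires a specific model. Let $\Pi$ be a Poisson process on $\R$ with intensity $\nu$. Let $W:[0,\infty)\to[0,\Lambda)$ be non-increasing, vanish on $[r,\infty)$ for some $r>0$, and have $b:=W(0)=W(0+)>0$. We take
\begin{equation}\label{1.3}
a(x):=\Lambda-W(\operatorname{dist}(x,\Pi)),
\end{equation}
with $f(x,u)=a(x)u(1-u)$ being the basic example.

One more constant is needed. Replace $\Pi$ by $(\Pi\cap\R^+)\cup\{0\}$ in \eqref{1.3}. The corresponding $\phi_\Lambda$ is affine on $(-\infty,-r]$, and we let $\ell$ be the zero of this affine function. This is a bounded random variable, and we put $\kappa:=\nu(\E e^{\nu\ell})^2$. Finally, let $\{(p_i,q_i)\}$ be a Poisson process on $\R^2$ with intensity $e^{-q}\,dp\,dq$, and let
\[
Y(z):=\max\{q_i: p_i\in(0,z)\}
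\]
be the associated extremal process.

\begin{theorem}\label{T2}
Let $f$ be a random KPP reaction with $a$ from \eqref{1.3}, and assume that $\rho>0$. Let
\[
B:=\frac{\pi^2\nu^2v^2\rho}\Lambda\qquad\text{and}\qquad \bar X(t):=vt-\frac{Bt}{\ln^2(\kappa vt)} .
\]
Then as $t\to\infty$, we have the convergence in law
\[
\frac{\ln^3t}{2Bt}\,\Big(X(t)-\bar X(t),\ X_\lin(t)-\bar X(t)\Big)\ \Rightarrow\ \left(\int_0^1Y(z)\,dz,\ Y(1)\right).
\]
\end{theorem}

{\it Remarks.}
1. So the order of the lag in Theorem \ref{T1}(ii) is sharp, and no deterministic centering restores fluctuations of order $\sqrt t$. The variable $Y(1)$ is standard Gumbel and is almost surely larger than $\int_0^1Y$. Hence $X_\lin(t)-X(t)$ is of order $t/\ln^3t$, rather than $O(\ln t)$ as under (VEL).
\smallskip

2. Both phases occur in this model. The numbers $\mu(\Lambda)$ and $\mu'(\Lambda)$ depend only on $(W,\nu)$, so $\rho>0$ precisely when $\Lambda$ is below their ratio. As $\nu\to\infty$, the function $\Lambda-a$ increases to $b$, and monotone convergence in \eqref{2.9} below gives $\mu(\Lambda)\to\sqrt b$ and $\mu'(\Lambda)\to1/(2\sqrt b)$. Thus $\rho>0$ for all large $\nu$ whenever $\Lambda<2b$, that is, whenever $\sup a>2\inf a$. The same factor 2 appears for localized inhomogeneities in \cite{NRRZ,Zla}.
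\smallskip

3. We only treat one space dimension, and the proofs use this throughout.
\smallskip

Our starting point is the principle of virtual linearity of Zlato\v s \cite{Zla}. It states that, up to $o(t)$ time shifts, a KPP solution depends on $f$ only through $a$ and can be recovered from localized pieces of its initial datum. We use the mechanism behind it. One keeps a single localized piece of the solution, evolves it linearly while it is small, and converts a multiplicative loss $e^{-h}$ into a delay of order $h$. Here this is done repeatedly, with delays of size $n^{0.4}$ over distances $n$, and with the pieces placed on the successive record stretches of the medium.

It is also pointed out in \cite{Zla} that the fully linear equation can be faster, because favorable regions never saturate in it. This is the source of the two different limits in Theorem \ref{T2}. The picture of a fast crossing combined with a long stay in a rare clearing is familiar from Sznitman's work on Brownian motion among obstacles \cite{Szn}.

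\section{General Media Case}

We will work with the arrival times
\[
T^-(n):=\inf\{t: u(t,x)\ge\theta\text{ for some }x\ge n\},\qquad T^+(n):=\sup\{t: u(t,n)<\theta\}
\]
for $n\in\mathbb N$, and with their analogs $T^\pm_\lin(n)$ for $w$. Then $T^-(n)\le T^+(n)$, and
\begin{equation}\label{2.1}
T^+(n)<t\ \Longrightarrow\ X(t)\ge n,\qquad\qquad T^-(n)>t\ \Longrightarrow\ X(t)\le n .
\end{equation}
Let $V:=\Lambda-a\ge0$, and let $\lambda(I)=\lambda(x,y)$ be the principal Dirichlet eigenvalue of $-\partial_{xx}+V$ on $I=(x,y)$, with $\lambda(\emptyset):=\infty$. It decreases as $I$ grows. We abbreviate
\[
L:=\ln n,\qquad n':=n+n/L,\qquad \bar\lambda:=\min\{\lambda,L^{-1.9}\}.
\]
Constants $c,C>0$ are deterministic, do not depend on $n$, and may change from line to line. Solutions are strong, so the comparison principle applies although $a$ need not be continuous. Everything we prove for $\rho>0$ rests on the following result.

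\begin{theorem}\label{T3}
If $\rho>0$, then almost surely for all large $n$,
\begin{align}
T^-(n)&\ge\tau n+\frac\rho\Lambda\int_0^n\bar\lambda(x,n')\,dx-CnL^{-3.5},\label{2.2}\\
T^-_\lin(n)&\ge\tau n+\frac\rho\Lambda\, n\,\bar\lambda(-n/L,n')-CnL^{-3.5}.\label{2.3}
\end{align}
For those large $n$ that satisfy $\lambda(n-nL^{-4},n)\le L^{-1.9}$, we also have
\begin{align}
T^+(n)&\le\tau n+\frac\rho\Lambda\int_0^n\bar\lambda(x,n)\,dx+CnL^{-3.5},\label{2.4}\\
T^+_\lin(n)&\le\tau n+\frac\rho\Lambda\, n\,\lambda(0,n)+CnL^{-3.5}.\label{2.5}
\end{align}
\end{theorem}

{\it Remark.} Since $u\le1$, a loss incurred at $x$ can only be made up to the right of $x$, while $w$ can use the best stretch anywhere on the way. This is why an integral appears only in the non-linear case.
\smallskip

We first collect some facts about the linear problem. Fix $\gamma\ge\Lambda$, drop it from the notation, and let $\sigma(x):=\phi(x)^{-2}\int_x^\infty\phi^2$. Since $V\le\gamma-a\le\gamma$, the function $\phi$ is convex and decreasing, the processes $m,\sigma$ are stationary, and
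\begin{equation}\label{2.6}
0<m\le\sqrt\gamma,\qquad \sigma\ge\frac1{2\sqrt\gamma},\qquad m'=m^2-(\gamma-a),\qquad \sigma'=2m\sigma-1 .
\end{equation}

\begin{lemma}\label{L1}
Let $Z$ be $m$ or $\sigma$. Then $Z(0)$ has finite moments of all orders, and $n^{-1/2}\int_0^n(Z-\E Z)$ converges in law to a centered Gaussian. Almost surely for all large $n$,
\[
\left|\int_x^y(Z-\E Z)\right|\le n^{0.02}\big(1+\sqrt{y-x}\big)\qquad\text{whenever }-n\le x<y\le3n .
\]
\end{lemma}

\begin{proof}
Hoeffding's inequality and the finite range of dependence give
\begin{equation}\label{2.7}
\Prob\left(\int_0^RV\le\tfrac12R\,\E V(0)\right)\le Ce^{-cR}.
\end{equation}
Integrating the equation for $m$ and using $m^2\le\sqrt\gamma\,m$ yields $-\ln\phi(R)\ge\gamma^{-1/2}\int_0^RV-1$. Since $\phi\le1$ on $\R^+$, we obtain $\|\phi(R)\|_{L^p(\Prob)}\le C_pe^{-c_pR}$ for each $p<\infty$. This proves the first claim.

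For $R\ge1$, let $\phi^R$ solve the same ODE as $\phi$, with $\phi^R(0)=1$ and $\phi^R(R)=0$. Let $m^R(0):=-(\phi^R)'(0)$ and $\sigma^R(0):=\int_0^R(\phi^R)^2$. Translation defines stationary processes $m^R,\sigma^R$ with range of dependence at most $R+C$. We have $\phi^R(x)=\phi(x)\int_x^R\phi^{-2}/\int_0^R\phi^{-2}$, and $0\le\phi-\phi^R\le\phi(R)$ on $[0,R]$ by the maximum principle. Hence
\begin{equation}\label{2.8}
\begin{gathered}
0\le m^R(0)-m(0)=\Big(\int_0^R\phi^{-2}\Big)^{-1}\le\phi(R-1)^2,\\
0\le\sigma(0)-\sigma^R(0)\le2R\phi(R)+\int_R^\infty\phi^2 .
\end{gathered}
\end{equation}
So $Z$ is the sum of $Z^1$ and of the processes $Z^{2R}-Z^R$ with $R=1,2,4,\dots$, whose $L^p$ norms are at most $C_pe^{-c_pR}$. By the Marcinkiewicz--Zygmund inequality, the centered integral of $Z^{2R}-Z^R$ over an interval of length $D$ has $L^p$ norm at most $C_p\sqrt{DR}\,e^{-c_pR}$. Summing in $R$ transfers the central limit theorem from the finitely dependent processes $Z^R$ to $Z$. It also yields $\|\int_0^D(Z-\E Z)\|_{L^p}\le C_p\sqrt D$. With $p$ large, the Borel--Cantelli lemma gives the last claim for integers $x,y$, even with an extra factor $\frac1{10}$ on the right. It extends to real $x,y$ because $Z>0$.
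\end{proof}

From $\sigma'\ge-1$ we get $\sigma(x)\le1+\int_x^{x+1}\sigma$, so the lemma also shows that $\sigma\le Cn^{0.02}$ on $[-n,2n]$. Next, integrating the derivative of a Wronskian gives $m_{\tilde\gamma}(0)-m_\gamma(0)=(\tilde\gamma-\gamma)\int_0^\infty\phi_\gamma\phi_{\tilde\gamma}$. Since $\phi_\gamma$ decreases in $\gamma$ on $\R^+$, it follows that $\mu$ is concave and $C^1$ on $[\Lambda,\infty)$, with
\begin{equation}\label{2.9}
\mu(\gamma)=-\E\phi_\gamma'(0),\qquad\mu'(\gamma)=\E\sigma_\gamma(0)=\E\int_0^\infty\phi_\gamma^2 .
\end{equation}
Thus $\mu(\gamma)-\gamma\mu'(\gamma)$ is continuous and non-decreasing. It is positive for $\gamma>2\Lambda$, because $m_\gamma\ge\sqrt{\gamma-\Lambda}$ and $\sigma_\gamma\le1/(2\sqrt{\gamma-\Lambda})$. We now fix $\gamma$ as follows.

If $\rho\le0$, we pick $\gamma\ge\Lambda$ with $\mu(\gamma)=\gamma\mu'(\gamma)$. Then $\E m=\gamma\tau$ and $\E\sigma=\tau$.

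If $\rho>0$, we take $\gamma:=\Lambda$. Then $\E m=\Lambda\tau$ and $\E\sigma=\tau-\rho$, and for $\eps\in[0,\frac\Lambda2]$ we let
\begin{equation}\label{2.10}
\Theta(\eps):=\frac{\E m-\eps\,\E\sigma}{\Lambda-\eps}=\E\sigma+\frac{\Lambda\rho}{\Lambda-\eps}=\tau+\frac\rho\Lambda\eps+O(\eps^2).
\end{equation}

Our supersolutions will grow at rates slightly below $\Lambda$. Their spatial profiles exist only on bounded intervals, and the next lemma describes their decay.

\begin{lemma}\label{L2}
Let $\rho>0$ and $\eta:=L^{-4}$. Almost surely for all large $n$, we have $\lambda(-n,3n)\ge cL^{-2}$, and the following holds. Let $I=(x_0,x_1)\subseteq(-n,2n)$ and $0\le\eps\le\bar\lambda(I)-\eta$. Let $\varphi$ solve $\varphi''=(V-\eps)\varphi$ with $\varphi(x_0)>0=\varphi(x_1)$. Then $\varphi>0$ on $I$, and for $x\in[x_0,x_1-1]$ and $y\in[x,x_1]$,
\begin{align}
\varphi(y)+|\varphi'(y)|&\le C\eta^{-1}\varphi(x),\label{2.11}\\
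\varphi(y)&\le\varphi(x)\exp\Big\{-\big[(\Lambda-\eps)\Theta(\eps)-L^{-3.5}\big](y-x)+nL^{-10}\Big\}.\label{2.12}
\end{align}
The estimate \eqref{2.11} also holds with the roles of left and right exchanged.
\end{lemma}

\begin{proof}
On an interval of length $D$ we have $\int\psi^2\le2D\min\psi^2+2D^2\int(\psi')^2$. So if $\bar V$ is the average of $V$ there, the principal Neumann eigenvalue of $-\partial_{xx}+V$ on this interval is at least
\begin{equation}\label{2.13}
\min\{\bar V/2,\ 1/(2D^2)\}.
\end{equation}
Divide $\R$ into cells of length $D$, and call a cell bad if $\bar V\le\frac12\E V(0)$ on it. If $D$ is a large multiple of $L$, then \eqref{2.7} shows that almost surely for all large $n$, no bad cell meets $(-n,3n)$. This and \eqref{2.13} prove the first claim.

Now take $D:=L^{0.1}$ and $R:=L^7$. Call a point $z$ good if $[z,z+R]$ meets no bad cell. Then $\lambda(z,z+R)\ge\frac12L^{-0.2}$ by \eqref{2.13}. By \eqref{2.7} and Hoeffding's inequality, almost surely for all large $n$, at most $Cne^{-cD}+n^{0.6}$ bad cells meet $(-n,3n)$. Hence the points of $(-n,2n)$ that are not good form a set of measure at most $nL^{-20}$.

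Positivity of $\varphi$ follows from $\eps<\lambda(I)$. Let $\chi$ be a standard cutoff with $\chi(x)=1$ that vanishes on $[x+1,\infty)$. The Dirichlet operator $-\partial_{xx}+V-\eps$ on $(x,x_1)$ is bounded below by $\eta$, and it maps $\varphi-\varphi(x)\chi$ to a function of $L^2$ norm at most $C\varphi(x)$. So
\begin{equation}\label{2.14}
\int_x^{x_1}\varphi^2\le C\eta^{-2}\varphi(x)^2 .
\end{equation}
The ODE bounds $\varphi+|\varphi'|$ on any unit interval by a multiple of the $L^2$ norm of $\varphi$ there. This gives \eqref{2.11}, and its reflected version is proved in the same way. In particular, $\tilde m:=-\varphi'/\varphi\ge-CL^4$ on $[x_0,x_1-1]$.

Let $z\in[x_0,x_1-R)$ be good. For $s\in\{0,\eps\}$, let $\psi_s$ solve $\psi''=(V-s)\psi$ with $\psi_s(z)=1$ and $\psi_s(z+R)=0$. As in \eqref{2.8}, and then by the Cauchy--Schwarz inequality and \eqref{2.14},
\[
-\psi_\eps'(z)-\tilde m(z)=\Big(\varphi(z)^2\int_z^{z+R}\varphi^{-2}\Big)^{-1}\le C(\eta R)^{-2}=CL^{-6}.
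\]
The Wronskian identity gives $-\psi_\eps'(z)=-\psi_0'(z)-\eps\int_z^{z+R}\psi_0\psi_\eps$. By \eqref{2.8} we have $-\psi_0'(z)\ge m(z)$ and $\|\psi_0\|_2^2\le\sigma(z)$. Moreover, $\psi_\eps-\psi_0$ vanishes at both endpoints and $(-\partial_{xx}+V)(\psi_\eps-\psi_0)=\eps\psi_\eps$. So $\|\psi_\eps-\psi_0\|_2\le2\eps L^{0.2}\|\psi_\eps\|_2$. Since $\eps\le L^{-1.9}$, these estimates combine to
\[
\tilde m(z)\ge m(z)-(\eps+CL^{-3.6})\sigma(z)-CL^{-6}.
\]
At points $z\in[x_0,x_1-R)$ that are not good, the same inequality holds after subtracting $CL^4$ on the right. Integrating over $[x,y]$ and using Lemma \ref{L1} and \eqref{2.10}, we obtain \eqref{2.12} for $y\le x_1-R$, with $CnL^{-16}$ in place of $nL^{-10}$. The last stretch of length $R$ costs at most a factor $CL^4e^{CR}$, by \eqref{2.11}.
\end{proof}

The next three lemmas provide lower bounds. They apply to any solution $0\le u\le1$ of \eqref{1.1} that is defined for $t\ge t_0$. The first is the conversion of losses into delays used in \cite{Zla}.

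\begin{lemma}\label{L3}
If $h\ge0$ and $u(t_0,\cdot)\ge e^{-h}$ on an interval of length $\Lambda^{-1/2}$ that contains $x_0$, then $u(t,x)\ge\theta$ whenever $t\ge t_0+C(1+h+|x-x_0|)$.
\end{lemma}

\begin{proof}
Let $k:=\frac12\sqrt{f_0'(0)}$ and $J:=\{x:|x-x_0|\le\frac\pi{2k}\}$. Comparison with the heat equation gives $u(t_0+1,\cdot)\ge ce^{-h}$ on $J$. Multiples of $e^{k^2t}\cos k(x-x_0)$ are subsolutions on $J$ as long as they are below some constant $c_0>0$. So $u\ge c_0\cos k(x-x_0)$ on $J$ at some time not exceeding $t_0+C(1+h)$. The solution to $U_t=U_{xx}+f_0(U)$ with this datum converges to 1 uniformly on $\{|x-x_0|\le ct\}$ for some $c>0$ \cite{AW}, and the claim follows.
\end{proof}

Let $H:=n^{0.4}$. We say that $y$ is {\it occupied} at time $t$ if $u\ge\theta$ on $[t,\infty)\times[y-H,y+H]$. For the solution with datum $u_0$, Lemma \ref{L3} shows that $0$ is occupied at time $CH$. Let
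\[
M(x):=\int_0^xm=-\ln\phi(x)\qquad\text{and}\qquad S(x):=\int_0^x\sigma .
\]
We now construct compactly supported subsolutions that follow a prescribed curve. They do so almost without loss if $S$ increases along the curve at a rate close to 1.

\begin{lemma}\label{L4}
Almost surely for all large $n$, the following holds. Let $\xi:[t_0,t_1]\to[0,n]$ be Lipschitz, with $t_1-t_0\le2\tau n$, and let
\[
\vartheta(t):=S(\xi(t)),\qquad g(t):=\gamma(t-t_0)-M(\xi(t))+M(\xi(t_0)).
\]
Assume that $\int_{t_0}^{t_1}(\vartheta'-1)^2\le H$, that $g\le H$ on $[t_0,t_1]$, and that $\xi(t_0)$ is occupied at time $t_0$. Then $u(t_1,x)\ge e^{g(t_1)-CH}$ whenever $|x-\xi(t_1)|\le n^{1/4}$.
\end{lemma}

\begin{proof}
Let $d:=n^{1/3}$, $z:=(\vartheta(t)-S(x))/d$, $P:=(1-z^2)_+$, and $\Psi:=P^2$. Using $\sigma'=2m\sigma-1$, we find on $\{|z|<1\}$ that
\begin{align*}
\Psi_t-\Psi_{xx}+2m\Psi_x&=-\frac{4(\vartheta'-1)zP}d-\frac{\sigma^2}{d^2}(8z^2-4P)\\
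&\le\frac{(\vartheta'-1)^2}{\sigma^2}P^2+\frac{\sigma^2}{d^2}(8P-4)
\le\left[4\gamma(\vartheta'-1)^2+\frac{4\sigma^2}{d^2}\right]\Psi .
\end{align*}
Here we used Young's inequality, $z^2=1-P$, $2P-1\le P^2$, and \eqref{2.6}. Let $\Gamma(t_0):=0$ and
\[
\Gamma':=4\gamma(\vartheta'-1)^2+4d^{-2}\sup_{[-n,2n]}\sigma^2+n^{-1},
\]
so that $\Gamma\le CH$. Define
\[
\underline u(t,x):=\exp\{\gamma(t-t_0)-M(x)+M(\xi(t_0))-2H-\Gamma(t)\}\,\Psi(t,x).
\]
By \eqref{2.6}, on the support of $\Psi$ we have $|x-\xi(t)|\le2\sqrt\gamma\,d\le H$ and $|M(x)-M(\xi(t))|\le2\gamma d$. Hence $\underline u\le e^{-H/2}$, and $\underline u(t_0,\cdot)\le u(t_0,\cdot)$. Since $e^{\gamma t-M}$ solves the linearized equation and $\Psi$ is $C^{1,1}$ in $x$, the above computation and \eqref{1.2} yield
\[
\underline u_t-\underline u_{xx}\le(a-n^{-1})\underline u\le f(x,\underline u).
\]
So $u\ge\underline u$. Finally, $|x-\xi(t_1)|\le n^{1/4}$ implies $|z|\le Cn^{0.27}/d\le\frac12$ at time $t_1$, and so $\Psi(t_1,x)\ge\frac12$.
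\end{proof}

\begin{lemma}\label{L5}
Let $\rho>0$. Almost surely for all large $n$, the following holds whenever $0\le x_0\le y\le n$ and $x_0$ is occupied at time $t_0$.

(i) There is $t_1\le t_0+(y-x_0)\E\sigma+n^{0.55}$ such that $u(t_1,x)\ge\exp\{-\Lambda\rho(y-x_0)-n^{0.55}\}$ for $|x-y|\le n^{1/4}$.

(ii) If $y$ lies in an interval $J$ with $|J|\le n^{1/4}$ and $\eps:=\lambda(J)\le\frac\Lambda2$, then $y$ is occupied at time $t_0+(y-x_0)\Theta(\eps)+n^{0.6}$.
\end{lemma}

\begin{proof}
Define $\xi$ by $S(\xi(t))=S(x_0)+t-t_0$, up to the time $t_1$ when it reaches $y$. Then $\vartheta'\equiv1$, and Lemma \ref{L1} gives
\[
g(t)=\int_{x_0}^{\xi(t)}(\Lambda\sigma-m)=-\Lambda\rho(\xi(t)-x_0)+O\Big(n^{0.02}\big(1+\sqrt{\xi(t)-x_0}\big)\Big)\le Cn^{0.04}.
\]
So (i) follows from Lemmas \ref{L4} and \ref{L1}.

Let $\psi$ be the principal Dirichlet eigenfunction on $J$, with $\max\psi=1$. Since $\psi''\ge-\Lambda$, we have $\psi\ge\frac12$ on an interval of length $\Lambda^{-1/2}$. Let $h:=\Lambda\rho(y-x_0)+n^{0.55}$. By \eqref{1.2}, the function $e^{-h+(\Lambda-\eps-1/n)(t-t_1)}\psi$ is a subsolution on $J$ until its maximum reaches $e^{-H}$. This takes time at most $h/(\Lambda-\eps-1/n)$. Now (i), Lemma \ref{L3}, and \eqref{2.10} yield (ii).
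\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We start with \eqref{2.2}. Let $T_*:=\tau n+nL^{-1.5}$ and $\beta:=e^{\Lambda T_*}\phi(n')$. Lemma \ref{L1} gives $\beta\le e^{-cn/L}$. Since $u_0\le\phi$, we have $u\le w\le e^{\Lambda t}\phi$, and hence
\begin{equation}\label{2.15}
u(t,x)\le w(t,x)\le\beta e^{(\Lambda-\eps)(t-T_*)}\qquad\text{for $x\ge n'$, $t\le T_*$, and $\eps\ge0$.}
\end{equation}
Let $K:=\lceil L^4\rceil$ and $x_j:=jn/K$. For $0\le j<K$, let $\eps_j:=\bar\lambda(x_j,n')-\eta$ and $\gamma_j:=\Lambda-\eps_j$. The $\eps_j$ are non-decreasing in $j$, and they are positive by Lemma \ref{L2}. Let $t_0:=0$ and
\[
t_{j+1}:=t_j+\frac nK\left(\Theta(\eps_j)-\frac4\Lambda L^{-3.5}\right),
\]
so that $t_K\le T_*$. We claim that $u(t,x_j)\le e^{\gamma_j(t-t_j)}$ for all $t\in[0,T_*]$ and $j<K$. This is clear for $j=0$.

Assume it for some $j$. Let $\varphi,\tilde\varphi$ solve $\varphi''=(V-\eps_j)\varphi$ on $(x_j,n')$, with boundary values $(1,0)$ and $(0,1)$, respectively. Since $u_0=0$ on this interval, \eqref{2.15} and the comparison principle give
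\[
u(t,x)\le e^{\gamma_j(t-t_j)}\varphi(x)+\beta e^{\gamma_j(t-T_*)}\tilde\varphi(x)\qquad\text{on }[0,T_*]\times[x_j,n'].
\]
For $x\ge x_{j+1}$, \eqref{2.12} shows that $\varphi(x)\le\frac12e^{-\gamma_j(t_{j+1}-t_j)}$. The reflected form of \eqref{2.11} shows that $\beta\tilde\varphi\le\frac12$. Therefore
\begin{equation}\label{2.16}
u(t,x)\le\min\{1,e^{\gamma_j(t-t_{j+1})}\}\qquad\text{on }[0,T_*]\times[x_{j+1},n'].
\end{equation}
If $j+1<K$, then $0<\gamma_{j+1}\le\gamma_j$ shows that this minimum is at most $e^{\gamma_{j+1}(t-t_{j+1})}$, which proves the claim. This is the step that fails for $w$.

Now \eqref{2.16} with $j=K-1$ and \eqref{2.15} give $T^-(n)\ge t_K-C$. Since $\bar\lambda(\cdot,n')$ is monotone and bounded by $L^{-1.9}$, the sum $\frac nK\sum_j\eps_j$ is within $CnL^{-4}$ of the integral in \eqref{2.2}. So \eqref{2.2} follows from \eqref{2.10}.

To prove \eqref{2.3}, let $x_*:=-n/L$ and $\eps:=\bar\lambda(x_*,n')-\eta$. Define $\varphi,\tilde\varphi$ as above, with this $\eps$ and on $(x_*,n')$, but normalize $\varphi$ by $\varphi(0)=1$. Then \eqref{2.11} gives $\varphi\ge\eta/C$ on $[x_*,0]$, and \eqref{2.12} gives $\varphi(x_*)\ge e^{cn/L}\ge e^{\eps T_*}$. Using also $w\le e^{\Lambda t}$ and \eqref{2.15}, we obtain
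\[
w(t,x)\le C\eta^{-1}e^{(\Lambda-\eps)t}\varphi(x)+\beta e^{(\Lambda-\eps)(t-T_*)}\tilde\varphi(x)\qquad\text{on }[0,T_*]\times[x_*,n'].
\]
Then \eqref{2.12} with $x=0$ and $y\ge n$, together with \eqref{2.15}, yields \eqref{2.3}.

For the upper bounds, we note that each bounded interval $I$ contains an interval $J$ with
\begin{equation}\label{2.17}
|J|\le n^{1/4}\qquad\text{and}\qquad\lambda(J)\le\lambda(I)+Cn^{-1/2}.
\end{equation}
Indeed, take smooth $\chi_i$ supported in intervals of length $n^{1/4}$, with $\sum\chi_i^2=1$ and $\sum(\chi_i')^2\le Cn^{-1/2}$. If $\psi$ is the normalized principal eigenfunction on $I$, then the energies of the functions $\chi_i\psi$ add up to $\lambda(I)+\int\sum(\chi_i')^2\psi^2$. So one of them has Rayleigh quotient at most $\lambda(I)+Cn^{-1/2}$.

Let $D:=nL^{-4}$ and $y_0:=0$. As long as $y_j<n-2D$, choose $J_{j+1}$ by \eqref{2.17} with $I=(y_j+D,n)$, and pick $y_{j+1}\in J_{j+1}$. This process stops at some $y_k\in[n-2D,n]$, with $k\le L^4$. Our hypothesis gives $\lambda(y_j+D,n)\le L^{-1.9}$ for $j<k$. So monotonicity shows that $\lambda(J_{j+1})\le\bar\lambda(x+D,n)+Cn^{-1/2}$ for all $x\ge y_j$, and hence
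\[
\sum_{j<k}(y_{j+1}-y_j)\lambda(J_{j+1})\le\int_0^n\bar\lambda(x,n)\,dx+CD .
\]
We apply Lemma \ref{L5}(ii) $k$ times, and then Lemma \ref{L3} to pass from $y_k$ to $n$. This gives
\[
T^+(n)\le\sum_{j<k}(y_{j+1}-y_j)\,\Theta(\lambda(J_{j+1}))+kn^{0.6}+CD,
\]
and \eqref{2.4} follows from \eqref{2.10}.

Finally, choose $J$ by \eqref{2.17} with $I=(0,n)$. Let $y\in J$ and $\eps:=\lambda(J)$, and let $\psi$ be as in the proof of Lemma \ref{L5}. That lemma gives $w\ge u\ge\theta$ on $J$ at the time $s_1:=y\Theta(\eps)+2n^{0.6}$. Let $h:=\Lambda\rho(n-y)$ and $s_2:=s_1+h/(\Lambda-\eps)$. By linearity, $e^{-h}w(s_2,\cdot)\ge\theta\psi$ on $J$. So after time $s_2$, the function $e^{-h}w$ dominates the solution to \eqref{1.1} with datum $\theta\psi$ (extended by zero). Applying Lemmas \ref{L3} and \ref{L5}(i) to this solution shows that $w\ge e^{-n^{0.55}}$ on $[n-n^{1/4},n+n^{1/4}]$ at some time not exceeding $s_2+(n-y)\E\sigma+2n^{0.55}$. From then on, $w$ dominates the solution to \eqref{1.1} that starts from this lower bound. Lemma \ref{L3} and \eqref{2.10} now give $T^+_\lin(n)\le n\Theta(\eps)+Cn^{0.6}$, which implies \eqref{2.5}.
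\end{proof}

It remains to deduce our first main result.

\begin{proof}[Proof of Theorem \ref{T1}]
(i) We will show that almost surely,
\begin{equation}\label{2.18}
T^\pm(n)=\frac{M(n)}\gamma+O(n^{0.4}).
\end{equation}
The lower bound follows from $u\le e^{\gamma t}\phi$ and the monotonicity of $\phi$.

For the upper bound, let $t_0=CH$ be a time at which 0 is occupied. Let $N:=\lceil n^{1/3}\rceil$, $x_j:=jn/N$, and $t_j:=t_0+M(x_j)/\gamma$ for $0\le j\le N$. Let $\vartheta$ be affine on each $[t_j,t_{j+1}]$, with $\vartheta(t_j)=S(x_j)$, and let $\xi:=S^{-1}\circ\vartheta$. Recall that $\E m=\gamma\tau$ and $\E\sigma=\tau$. So by Lemma \ref{L1}, both $t_{j+1}-t_j$ and $S(x_{j+1})-S(x_j)$ equal $\tau n/N+O(n^{1/3+0.02})$. Hence $|\vartheta'-1|\le Cn^{0.02-1/3}$, and $\int_{t_0}^{t_N}(\vartheta'-1)^2\le H$.

For $t\in[t_j,t_{j+1}]$, up to errors $O(n^{1/3+0.02})$ we have
\[
t-t_j\approx S(\xi(t))-S(x_j)\approx\tau(\xi(t)-x_j)\approx\frac{M(\xi(t))-M(x_j)}\gamma .
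\]
Since $g(t_j)=0$ for all $j$, it follows that $|g|\le H$. Lemma \ref{L4} now shows that $u(t_N,x)\ge e^{-CH}$ for $|x-n|\le n^{1/4}$, and Lemma \ref{L3} completes the proof of \eqref{2.18}.

By Lemma \ref{L1}, $(M(n)/\gamma-\tau n)/\sqrt n$ converges in law to a centered Gaussian, with some variance $s^2$. Using \eqref{2.1} with $n=\lfloor vt+z\sqrt t\rfloor$ and $z\in\R$, we obtain the claim, with variance $v^3s^2$.

(ii) From \eqref{2.2} and the first claim of Lemma \ref{L2} we get $T^-(n)\ge\tau n+cnL^{-2}$ for all large $n$. By \eqref{2.1}, this gives the asserted lower bound on $vt-X(t)$.

For any $\eps\in(0,\frac\Lambda2]$, Definition \ref{D} shows that $\Prob(\lambda(0,R)\le\eps)>0$ for some $R$. By the ergodic theorem, almost surely there is an interval $J\subseteq(n-o(n),n)$ of length $R$ with $\lambda(J)\le\eps$. Lemmas \ref{L5}(ii) and \ref{L3} then give $\limsup_{n\to\infty}T^+(n)/n\le\Theta(\eps)$. Letting $\eps\to0$, we conclude that $X(t)/t\to v$.
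\end{proof}

\section{Poissonian Obstacles Case}

Let now $a$ be given by \eqref{1.3}. In view of Theorem \ref{T3}, we need the joint law of the principal eigenvalues on long intervals. Results of this kind go back to Grenkova, Molchanov, and Sudarev \cite{GMS}, and we give a proof for our model. For $x<y$, define $Y_n(x,y)$ by
\begin{equation}\label{3.1}
\lambda(nx,ny)=\frac{\pi^2\nu^2}{\big(\ln(\kappa n)+Y_n(x,y)\big)^2},\qquad Y_n(x,y)>-\ln(\kappa n).
\end{equation}
Let also $Y(x,y):=\max\{q_i:p_i\in(x,y)\}$.

\begin{lemma}\label{L6}
If $x_n\to x$ and $y_n\to y>x$, then $Y_n(x_n,y_n)\Rightarrow Y(x,y)$, and this holds jointly for any finite collection of such intervals. Moreover, for all large $n$ and all $z\in[\frac12L^{-4},1]$,
\begin{equation}\label{3.2}
\Prob\big(Y_n(1-z,1)<2\ln z\big)\le Cz .
\end{equation}
\end{lemma}

\begin{proof}
Enumerate $\Pi$ increasingly as $\{\pi_i\}$, and let $\zeta_i:=\pi_{i+1}-\pi_i$. Except for the one straddling the origin, these spacings are independent and exponential with rate $\nu$. On $[\pi_i,\pi_{i+1}]$, the function $V$ depends only on these two points, and it vanishes on $[\pi_i+r,\pi_{i+1}-r]$.

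For $k\in\mathbb N$, define $\ell^D_k$ and $\ell^N_k$ in the same way as $\ell$, but using the solution to $\phi''=V\phi$ that satisfies the Dirichlet or the Neumann condition at the $k$th positive point. Let $\ell_0^N$ correspond to the Neumann condition at the point 0; it is a finite constant because $b>0$. Comparison for the Riccati equation in \eqref{2.6} gives
\[
-r\le\ell^D_k\le\ell\le\ell^N_k\le\ell^N_0 .
\]
Both $\ell^D_k$ and $\ell^N_k$ depend only on $k$ spacings. They converge to $\ell$ almost surely as $k\to\infty$, because all solutions that are bounded on $\R^+$ are multiples of $\phi_\Lambda$.

Let $s^2$ be the principal eigenvalue on $J_i:=(\pi_{i-k},\pi_{i+1+k})$, with Dirichlet or with Neumann conditions. Let $\ell^\pm$ be the corresponding variable $\ell_k^D$ or $\ell_k^N$, evaluated on the $k$ spacings to the right and to the left of $\zeta_i$. We claim that
\begin{equation}\label{3.3}
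\frac\pi s=\zeta_i+\ell^-+\ell^++o(1)\qquad\text{as }\zeta_i\to\infty,
\end{equation}
uniformly for the other $2k$ spacings in compact subsets of $(0,\infty)$. Indeed, $s\le\pi/(\zeta_i-2r)\to0$. On $[\pi_i+r,\pi_{i+1}-r]$, the eigenfunction is part of a single arch of a sinusoid, and this arch has length $\pi/s$. If it ends at distance $e$ to the right of $\pi_{i+1}-r$, then the logarithmic derivative of the eigenfunction at that point is $-s\cot(se)$. By continuous dependence on $s$ for the ODE on $[\pi_{i+1}-r,\pi_{i+1+k}]$, this derivative is also $-(r+\ell^+)^{-1}+o(1)$. So $e=r+\ell^++o(1)$. The same argument on the left proves \eqref{3.3}. The Neumann case of \eqref{3.3} with $k=0$, together with \eqref{2.13} for bounded $\zeta_i$, also shows that the principal Neumann eigenvalue on any $(\pi_i,\pi_{i+1})$ is at least $\pi^2/(\zeta_i+C)^2$.

Fix $k$ and $Q$, and call $i$ long if $\nu\zeta_i>L-Q$. Mark each point $(\pi_i/n,\,\nu\zeta_i-L)$ with $i$ long by its $2k$ neighboring spacings. By the Poisson limit theorem for rare events and the law of large numbers, this marked point process converges in law. The limit is the Poisson process with intensity $\nu e^{-q}\,dp\,dq$ on $\{q>-Q\}$, with independent marks that consist of independent exponential variables. In particular, with probability tending to 1, those $J_i$ with $i$ long that meet $(nx_n,ny_n)$ are disjoint and contained in this interval.

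On this event, we bound $\lambda(nx_n,ny_n)$ above by the Dirichlet eigenvalues on these $J_i$. We bound it below by imposing Neumann conditions at their endpoints and at all points of $\Pi$ outside them. Together with \eqref{3.3}, this gives
\begin{multline*}
\max_i\big[\nu\zeta_i-L+\nu(\ell^-+\ell^+)\big]-o(1)\le Y_n(x_n,y_n)+\ln\kappa\\
\le\max\Big\{C-Q,\ \max_i\big[\nu\zeta_i-L+\nu(\ell^-+\ell^+)\big]\Big\}+o(1).
\end{multline*}
Here the maxima are over these long $i$, with Dirichlet variables on the left and Neumann variables on the right, and the errors tend to 0 in probability.

We now let $n\to\infty$, then $Q\to\infty$, and then $k\to\infty$. The variables $\ell^\pm$ are bounded and converge to two independent copies of $\ell$. Shifting each point of a Poisson process with intensity $\nu e^{-q}\,dp\,dq$ in the $q$ direction, by $\nu$ times the sum of two such copies, produces one with intensity $\nu(\E e^{\nu\ell})^2e^{-q}\,dp\,dq=\kappa e^{-q}\,dp\,dq$. This proves the first claim, jointly for finitely many intervals.

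To prove \eqref{3.2}, consider the first $\lfloor\nu zn/2\rfloor$ full spacings to the right of $(1-z)n$. They all lie in $((1-z)n,n)$, except with probability at most $Ce^{-czn}\le Cz$. If one of them satisfies $\nu(\zeta_i-2r)\ge\ln(\kappa nz^2)$, then $Y_n(1-z,1)\ge2\ln z$. Each does so independently with probability $c/(nz^2)$, so the probability that none does is at most $Ce^{-c/z}\le Cz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $y_n$ be either $1$ or $n'/n$, and let
\[
\chi_n:=\int_{L^{-4}}^1Y_n(1-z,y_n)\,dz,\qquad \chi:=\int_0^1Y(1-z,1)\,dz .
\]
The latter integral converges because $Y(1-z,1)-\ln z$ is standard Gumbel for each $z$.

Fix a small $z_0>0$. Apply \eqref{3.2} to all dyadic $z\in[\frac12L^{-4},z_0]$ and use monotonicity. We find that with probability at least $1-Cz_0$,
\begin{equation}\label{3.4}
2\ln\frac z2\le Y_n(1-z,y_n)\le Y_n(0,n'/n)\qquad\text{for all }z\in[L^{-4},z_0].
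\end{equation}
The right-hand side is tight. So the part of $\chi_n$ that comes from $z\le z_0$ tends to 0 in probability as $n\to\infty$ and then $z_0\to0$. On $[z_0,1]$ the integrand is monotone, so its integral lies between upper and lower Riemann sums, to which Lemma \ref{L6} applies. It follows that $\chi_n\Rightarrow\chi$. This holds jointly for both choices of $y_n$, and jointly with the convergence of $Y_n(0,1)$ and $Y_n(-1/L,n'/n)$ to $Y(0,1)$.

By \eqref{3.4}, with probability tending to 1 we have $|Y_n(1-z,y_n)|\le C\ln L$ for all $z\in[L^{-4},1]$. On this event, the extra hypothesis in Theorem \ref{T3} holds, and \eqref{3.1} gives for these $z$
\[
\bar\lambda\big(n(1-z),ny_n\big)=\pi^2\nu^2\left[\frac1{\ln^2(\kappa n)}-\frac{2Y_n(1-z,y_n)}{L^3}+O(L^{-3.5})\right].
\]
The same expansion applies to the eigenvalues in \eqref{2.3} and \eqref{2.5}. The range $z<L^{-4}$ contributes at most $nL^{-5.9}$ to the integrals in \eqref{2.2} and \eqref{2.4}. Let $A:=\pi^2\nu^2\rho/\Lambda=B\tau^2$. Theorem \ref{T3}, $T^-\le T^+$, and $T^-_\lin\le T^+_\lin$ now show that, jointly for both signs,
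\begin{equation}\label{3.5}
\frac{L^3}{2An}\left(\tau n+\frac{An}{\ln^2(\kappa n)}-T^\pm(n),\ \ \tau n+\frac{An}{\ln^2(\kappa n)}-T^\pm_\lin(n)\right)\Rightarrow\big(\chi,\,Y(0,1)\big).
\end{equation}
Since Lemma \ref{L6} allows moving endpoints, \eqref{3.5} remains valid if its two components are evaluated along two sequences of integers whose ratio tends to 1.

Finally, for $z\in\R$ let $n=n_z(t):=\lfloor\bar X(t)+2Bzt/\ln^3t\rfloor$. Then $n/t\to v$, and
\[
\tau n+\frac{An}{\ln^2(\kappa n)}=t+\frac{2An}{L^3}\big(z+o(1)\big)\qquad\text{as }t\to\infty .
\]
So \eqref{3.5}, \eqref{2.1}, and the analog of \eqref{2.1} for $w$ give
\[
\lim_{t\to\infty}\Prob\big(X(t)\ge n_z(t),\ X_\lin(t)\ge n_{z'}(t)\big)=\Prob\big(\chi>z,\ Y(0,1)>z'\big)
\]
whenever $z$ is not an atom of $\chi$. The reflection $p\mapsto1-p$ shows that $(\chi,Y(0,1))$ has the same law as $(\int_0^1Y(z)\,dz,\,Y(1))$, which proves the theorem.
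\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} S.N. Armstrong, P. Cardaliaguet, and P.E. Souganidis, {\it Error estimates and convergence rates for the stochastic homogenization of Hamilton-Jacobi equations}, J. Amer. Math. Soc. {\bf 27} (2014).

\bibitem{AW} D.G. Aronson and H.F. Weinberger, {\it Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. {\bf 30} (1978).

\bibitem{CD} J. \v Cern\'y and A. Drewitz, {\it Quenched invariance principles for the maximal particle in branching random walk in random environment and the parabolic Anderson model}, Ann. Probab. {\bf 48} (2020).

\bibitem{CDO} J. \v Cern\'y, A. Drewitz, and P. Oswald, {\it On the tightness of the maximum of branching Brownian motion in random environment}, Ann. Probab. {\bf 53} (2025).

\bibitem{CDS} J. \v Cern\'y, A. Drewitz, and L. Schmitz, {\it (Un-)bounded transition fronts for the parabolic Anderson model and the randomized F-KPP equation}, Ann. Appl. Probab. {\bf 33} (2023).

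\bibitem{DS} A. Drewitz and L. Schmitz, {\it Invariance principles and log-distance of F-KPP fronts in a random medium}, Arch. Ration. Mech. Anal. {\bf 246} (2022).

\bibitem{Fisher} R.A. Fisher, {\it The wave of advance of advantageous genes}, Ann. Eugenics {\bf 7} (1937).

\bibitem{Fre} M.I. Freidlin, {\it Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{GF} J. G\"artner and M.I. Freidlin, {\it The propagation of concentration waves in periodic and random media}, Dokl. Akad. Nauk SSSR {\bf 249} (1979).

\bibitem{GMS} L.N. Grenkova, S.A. Molchanov, and Yu.N. Sudarev, {\it On the basic states of one-dimensional disordered structures}, Comm. Math. Phys. {\bf 90} (1983).

\bibitem{KPP} A.N. Kolmogorov, I.G. Petrovskii, and N.S. Piskunov, {\it \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. A {\bf 1} (1937).

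\bibitem{MBB} U. Marquis, H. Berestycki, and M. Barthelemy, {\it FKPP fronts in quenched random media}, arXiv:2605.14914.

\bibitem{Nol1} J. Nolen, {\it A central limit theorem for pulled fronts in a random medium}, Netw. Heterog. Media {\bf 6} (2011).

\bibitem{Nol2} J. Nolen, {\it An invariance principle for random traveling waves in one dimension}, SIAM J. Math. Anal. {\bf 43} (2011).

\bibitem{NRRZ} J. Nolen, J.-M. Roquejoffre, L. Ryzhik, and A. Zlato\v s, {\it Existence and non-existence of Fisher-KPP transition fronts}, Arch. Ration. Mech. Anal. {\bf 203} (2012).

\bibitem{Szn} A.-S. Sznitman, {\it Brownian Motion, Obstacles and Random Media}, Springer, 1998.

\bibitem{ZZ} Y.P. Zhang and A. Zlato\v s, {\it Quantitative homogenization for combustion in random media}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 41} (2024).

\bibitem{Zla} A. Zlato\v s, {\it Virtual linearity for KPP reaction-diffusion equations}, arXiv preprint, 2022.

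\end{thebibliography}

\end{document}
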